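\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Partial regularity for supercritical ZK-type equations]{Partial regularity and smoothing effect for energy-supercritical ZK-type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the defocusing generalized Zakharov--Kuznetsov (ZK) equation in $\R^3$, with constant or variable coefficients and any odd power $p\ge5$. It is energy-supercritical for $p\geq7$. For every finite energy datum that decays rapidly as $x_1\to+\infty$, with no smallness or symmetry assumption, we construct a global weak solution which is smooth on each half-space $\{x_1>-R\}$ outside a closed set of times of box dimension at most $\frac{2(p-3)}{3(p-1)}<\frac23$. For constant coefficients and $p\ge7$, the solution is also smooth on each such half-space for all large times. These are counterparts, for a Hamiltonian equation, of the theorems of Leray and Scheffer on the Navier--Stokes system. They follow from a scale-invariant $\e$-regularity theorem in which the energy flux plays the part of the dissipation.
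\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the regularity of large solutions of the Cauchy problem
\begin{equation}\label{P}
\begin{cases}
\p_tu=\p_1(A_2u+u^p)\quad\text{in }(0,\infty)\times\R^3,\\
u(0,\cdot)=u_0,
\end{cases}
\qquad A_2=-\operatorname{div}(a(x)\nabla).
\end{equation}
Here $u$ is real valued, $p\ge5$ is an odd integer, and the matrix $a$ is uniformly elliptic and asymptotically constant (see (H1)--(H3) in Section \ref{sec.ZK}). For $a=\Id$ this is the defocusing generalized Zakharov--Kuznetsov equation
\[
\p_tu+\p_1\Delta u=\p_1(u^p),
\]
whose quadratic version describes ion-acoustic waves in a plasma magnetized along the $x_1$ axis \cite{ZK,LLS}. Smooth solutions of \eqref{P} conserve the energy
\[
E(u)=\int_{\R^3}\Big(\frac12a\nabla u\cdot\nabla u+\frac{u^{p+1}}{p+1}\Big)dx .
\]
The scaling $u\mapsto r^{2/(p-1)}u(r^3t,rx)$ leaves $\dot H^{s_c}$ invariant, with $s_c=\frac32-\frac2{p-1}$. Hence for $p\ge7$ the energy is supercritical.

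For the linear part of \eqref{P}, Federico and Tramontana \cite{FT} showed that moments of the datum are converted into regularity of the solution, both microlocally and globally. They asked whether this remains true in the presence of a nonlinear term. We take up the global part of their question, for large data and in the supercritical range.

Our results are of two kinds. The first is an a priori estimate: if the energy flux through a half-space is small at some scale, then the solution is bounded on a smaller half-space, whatever it does further to the left. The second is a partial regularity theorem: decay of the datum to the right makes a global weak solution smooth at all times outside a set of dimension less than $2/3$, however large $p$ is.

\medskip

The smoothing effect for KdV-type equations goes back to Kato \cite{K} and Kruzhkov and Faminskii \cite{KF}, and infinite gain of regularity to Craig, Kappeler and Strauss \cite{CKS}. For ZK-type equations see Faminskii \cite{F}, Levandosky \cite{Le}, Antonova and Faminskii \cite{AF}, Linares and Ponce \cite{LP}, and Mendez and Ria\~no \cite{MR}. In these works higher regularity is obtained either for subcritical nonlinearities or within the lifespan of a strong solution.

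For \eqref{P} with $a=\Id$, Gr\"unrock \cite{G} proved local well-posedness in $\dot H^{s_c}$, and global well-posedness for small data. For large data and $p\ge7$ we know of no regularity theorem that goes beyond the lifespan of the local solution, even with constant coefficients. One cannot take for granted that the defocusing sign prevents singularities. For the supercritical Schr\"odinger equation it does not \cite{MRRS}, not even in dimension three \cite{BCGS}. For supercritical wave and Schr\"odinger equations, weak solutions are known to agree with smooth ones while the latter exist; see Struwe \cite{St}.

The model for our statements is the Navier--Stokes theory of Leray \cite{L}, Scheffer \cite{Sc} and Caffarelli, Kohn and Nirenberg \cite{CKN}. That theory rests on viscosity, whereas \eqref{P} is Hamiltonian and time reversible.

\medskip

We now state the results. Put
\[
\beta=\frac{2(p-3)}{3(p-1)},\qquad \Pi_s=\{x\in\R^3:\ x_1>s\}.
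\]
A function on $J\times\Pi_s$ is called \emph{regular} if it belongs to $C^1(J;H^m(\Pi_s))$ for all $m$. The first theorem is uniform over a class of \emph{admissible} nonlinearities (Definition \ref{def.adm}), which contains $u^p$ and its truncations.

\begin{theorem}\label{T1}
There are $\e,r_0\in(0,1)$ and $B\ge20$, depending only on $p$ and $a$, with the following property. Let $0<r\le r_0$, or let $r>0$ be arbitrary if $a=\Id$. Let $f$ be admissible at scale $r$, and let $u$ be a regular solution of $\p_tu=\p_1(A_2u+f(u))$ on $[t_*-r^3,t_*]\times\Pi_{\sigma-4Br}$. If
\[
\int_{t_*-r^3}^{t_*}\int_{\Pi_{\sigma-4Br}}\big(|\nabla^2u|^2+f(u)^2\big)\,dx\,dt\le\e\, r^{3\beta},
\]
then $|u|\le r^{-2/(p-1)}$ on $[t_*-r^3/2,t_*]\times\Pi_\sigma$.
\end{theorem}

No boundary condition is imposed on $u$. By a \emph{global weak solution} of \eqref{P} we mean a weakly continuous map $u:[0,\infty)\to H^1\cap L^{p+1}$ with $u(0)=u_0$, which solves the equation in distributions and satisfies $E(u(t))\le E(u_0)$ for all $t$. The one-sided moments of the datum are
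\[
\mathfrak m_q(u_0)=\int_{\Pi_0}x_1^q\big(u_0^2+|\nabla u_0|^2+u_0^{p+1}\big)dx .
\]

\begin{theorem}\label{T2}
Let $u_0\in H^1(\R^3)\cap L^{p+1}(\R^3)$ and $\mathfrak m_1(u_0)<\infty$. There are a global weak solution $u$ of \eqref{P} and closed subsets $\Sigma_R$ of $(0,\infty)$, $R=1,2,\dots$, with the following properties.
\begin{enumerate}
\item[(i)] For $T\ge1$ and $0<\tau\le1$, the set $\Sigma_R\cap(0,T]$ is covered by at most $C(R+T)\tau^{-\beta}$ intervals of length $\tau$, where $C=C(p,a,u_0)$. In particular it has finite $\beta$-dimensional Hausdorff measure and upper box dimension at most $\beta$.
\item[(ii)] $u$ is bounded on $J\times\Pi_{-R}$ for every compact interval $J\subset(0,\infty)\setminus\Sigma_R$.
\item[(iii)] If $\mathfrak m_q(u_0)<\infty$ for all $q$, then $u$ is $C^\infty$ on $((0,\infty)\setminus\Sigma_R)\times\Pi_{-R}$. Consequently $u(t,\cdot)\in C^\infty(\R^3)$ for all $t>0$ outside a set of Hausdorff dimension at most $\beta$.
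\end{enumerate}
\end{theorem}

At large scales supercriticality works in our favour.

\begin{theorem}\label{T3}
Let $a=\Id$ and $p\ge7$, and let $u$ be the solution in Theorem \ref{T2}. There are $c,T_0>0$ such that
\[
|u(t,x)|\le t^{-\frac2{3(p-1)}}\qquad\text{for } t>T_0,\quad x_1>-c\,t^\beta .
\]
If $\mathfrak m_q(u_0)<\infty$ for all $q$, then $u$ is $C^\infty$ in this region.
\end{theorem}

The solution $u$ coincides with the classical solution, if there is one, for as long as the latter exists (Proposition \ref{WS}). We do not decide whether singularities occur. Also, Theorems \ref{T2} and \ref{T3} concern limits of the approximations in Subsection \ref{sec.approx}, and not arbitrary weak solutions.

\medskip

Kato's identity at the level of the energy bounds the integral of $|\nabla^2u|^2+u^{2p}$, but only over right half-spaces. To the left the solution may be singular at every time, and a supercritical nonlinearity does not allow us to cut that region off. We must show that singularities cannot invade the half-space. For each wavelength $2^{-k}$ we form an energy made of the kinetic energy above frequency $2^k$ and the potential energy of the large values of $u$. Its flux points to the left, up to error terms. We propagate bounds for all these energies at once, on nested half-spaces whose boundaries are separated by a fixed number of wavelengths. A direct estimate of the errors yields only $H^{3/2}$ regularity, which just fails to bound $u$. The missing gain comes from the fact that $u$ is small in all but a few slabs, while the flux through each slab is controlled separately.

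Several ingredients are borrowed. Besides Kato's identity, we use relative energies in the spirit of \cite{St}, iteration on shrinking domains as in De Giorgi's method (see \cite{V} for its use in partial regularity), and Doi's exponential weight \cite{D} for the variable coefficients. Passing to the limit in a uniform $\e$-regularity estimate is the scheme of Chen and Struwe \cite{CS}.

Section \ref{sec.pre} collects elementary inequalities, and Section \ref{sec.ZK} describes the equations. Section \ref{sec.flux} studies the energy flux, proves Theorem \ref{T1} and constructs approximate solutions. Theorems \ref{T2} and \ref{T3} are proved in Section \ref{sec.smooth}. Section \ref{sec.fut} lists open questions, and the appendix contains two auxiliary results.

\medskip
\textbf{Notation.} We write $x=(x_1,x')$, $\la x\ra=(1+|x|^2)^{1/2}$, $\Pi_{s,s'}=\{s<x_1<s'\}$ and $|u|_m^2=\sum_{|\alpha|\le m}|\p^\alpha u|^2$. A prime on a weight $\phi$ denotes $\p_1$. Integrals without a domain are over $\R^3$.

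\section{Preliminaries}\label{sec.pre}

\subsection{Inequalities on half-spaces}
On $\Pi_s$ we have the Sobolev, Gagliardo--Nirenberg and trace inequalities
\begin{gather}
\|\varphi\|_{L^6}\le C\|\nabla\varphi\|_{L^2},\qquad
\|\nabla\varphi\|_{L^4}^2\le C\|\varphi\|_{L^\infty}\|\nabla^2\varphi\|_{L^2},\label{sob}\\
\sup_{s'>s}\|\varphi\|_{L^2(\{x_1=s'\})}\le C\|\varphi\|_{H^1},\qquad \|\varphi\|_{L^\infty}\le C\|\varphi\|_{H^2}.\label{trace}
\end{gather}
Here $\varphi\in H^1(\Pi_s)$ in the left column and $\varphi\in H^2(\Pi_s)$ in the right one. They follow from the inequalities on $\R^3$ by higher order reflection.

We also use Moser's estimate \cite[Chapter 13]{T}. If $f$ is smooth, $f(0)=0$ and $U$ is a slab of unit width, then
\begin{equation}\label{moser}
\|f(\varphi)\|_{H^m(U)}\le C(m,f,\|\varphi\|_{L^\infty(U)})\,\|\varphi\|_{H^m(U)}.
\end{equation}
If $f'$ and $f''$ are bounded, the constant can be taken to be $C_f$ for $m=1$, and $C_f(1+\|\varphi\|_{L^\infty(U)})$ for $m=2$.

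\subsection{Mollifiers}
Fix $\rho\in C_c^\infty(\{|y|<1\})$ with integral $1$ and vanishing moments of orders $1$ and $2$. For $k\geq0$ put
\[
h_k=2^{-k},\qquad S_k\varphi=h_k^{-3}\rho(\cdot/h_k)*\varphi .
\]
The symbol $\A_k$ denotes convolution with a positive measure of mass at most $C$ supported in $\{|y|\le h_k\}$; the measure may change from line to line. The $L^q$ norm of $\A_k\varphi$ on a union of slabs is at most $C$ times that of $\varphi$ on its $h_k$-neighborhood.

Taylor's formula and H\"older's inequality give, for $0\le j\le3$,
\begin{gather}
|(1-S_k)\varphi|\le Ch_k^j\A_k|\nabla^j\varphi|,\qquad |\nabla^jS_k\varphi|\le Ch_k^{-j}\A_k|\varphi|,\label{tay}\\
|\nabla^jS_k\varphi(x)|\le Ch_k^{-j-3/q}\|\varphi\|_{L^q(\{|y-x|<h_k\})},\label{bern}\\
\|\nabla^jS_k\varphi\|_{L^2(\{x_1=s\})}\le Ch_k^{-j-1/2}\|\varphi\|_{L^2(\Pi_{s-h_k,s+h_k})}.\label{slice}
\end{gather}
Finally, let $\psi$ be smooth and $\psi^*(x)=\sup_{|y-x|\le h_k}|\nabla\psi(y)|$. The kernel of $[\psi,S_k]$ contains the factor $\psi(x)-\psi(y)$. Hence, with one integration by parts for the second bound,
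\begin{equation}\label{comm}
|[\psi,S_k]\varphi|\le Ch_k\psi^*\A_k|\varphi|,\qquad |[\psi,S_k]\nabla\varphi|\le C\psi^*\A_k|\varphi| .
\end{equation}

\section{ZK-type equations}\label{sec.ZK}

\subsection{The toy model}
Solutions of $\p_tu+\p_1\Delta u=0$ satisfy Kato's identity
\[
\frac d{dt}\int\phi u^2+\int\phi'\big(2(\p_1u)^2+|\nabla u|^2\big)=\int\phi'''u^2,\qquad\phi=\phi(x_1).
\]
It expresses that all waves travel to the left, with speed comparable to the square of their frequency. Applied to $\nabla u$ with $\phi'=1$ on a right half-space, it bounds the integral of $|\nabla^2u|^2$ there by the energy and its first moment.

Under the scaling of the nonlinear equation, the space-time integral of $|\nabla^2u|^2+u^{2p}$ scales like $r^{2-4/(p-1)}=r^{3\beta}$, and time scales like $r^3$. This is the origin of the exponent $\beta$.

\subsection{The general case}
We make the assumptions of \cite{FT} on the real matrix $a$:
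\begin{enumerate}
\item[(H1)] $a$ is symmetric and $a_{1j}=\delta_{1j}$ for $j=1,2,3$;
\item[(H2)] $\Lambda^{-1}|\xi|^2\le a(x)\xi\cdot\xi\le\Lambda|\xi|^2$ for some $\Lambda\ge1$;
\item[(H3)] $|\p^\alpha(a(x)-\Id)|\le C_\alpha\la x\ra^{-2-|\alpha|}$ for all $\alpha$.
\end{enumerate}

\begin{definition}\label{def.adm}
Let $r>0$ and $M=r^{-2/(p-1)}$. A smooth nondecreasing function $f$ is \emph{admissible at scale $r$} if $f(\zeta)=\zeta^p$ for $|\zeta|\le2M$ and $|f(\zeta)|\ge M^{p-1}|\zeta|$ for $|\zeta|\ge M$.
\end{definition}

Fix a smooth odd nondecreasing function $\vartheta$, equal to $\zeta$ on $[-1,1]$ and constant on $[2,\infty)$. For $\lambda\ge1$ define
\[
f^\lambda(\zeta)=p\int_0^\zeta\big(\lambda\vartheta(\zeta'/\lambda)\big)^{p-1}d\zeta',\qquad F^\lambda(\zeta)=\int_0^\zeta f^\lambda .
\]
Then $f^\lambda(\zeta)=\zeta^p$ for $|\zeta|\le\lambda$, all derivatives of $f^\lambda$ of positive order are bounded, and $f^\lambda$ is admissible at scale $r$ when $\lambda\ge2r^{-2/(p-1)}$. Both $\zeta f^\lambda(\zeta)$ and $F^\lambda(\zeta)$ are comparable to $\zeta^2\min(|\zeta|,\lambda)^{p-1}$. Therefore, uniformly in $\lambda$,
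\begin{equation}\label{fF}
|f^\lambda|\le C\big(F^\lambda+(F^\lambda)^{1/2}\big).
\end{equation}

\section{The energy flux of ZK-type equations}\label{sec.flux}

\subsection{Basic properties of the flux}
All our energy estimates come from the following inequality.

\begin{lemma}\label{L1}
Let $u,v$ be regular on $J\times\Pi_s$. Let $g$ be smooth and nondecreasing with $g(0)=0$, and let $G(\zeta)=\int_0^\zeta g$. Set
\[
z=u-v,\quad W=A_2z+g(u),\quad Q=\p_tz-\p_1W,\quad e=\tfrac12a\nabla z\cdot\nabla z+G(u).
\]
Let $\phi(x_1)\ge0$ be nondecreasing, of class $C^3_b$, and supported in $\Pi_s$. Then
\begin{multline}\label{RE}
\frac d{dt}\int\phi e+c\int\phi'\big(|\nabla^2z|^2+g(u)^2\big)
\le C\int\big(|\phi'''|e+\phi'|\nabla a|^2|\nabla z|^2\big)\\
+\int(\phi W-\phi'\p_1z)Q+\int g(u)\big(\phi\,\p_tv+\phi'A_2v-\p_1(\phi'\p_1v)\big),
\end{multline}
with $c,C>0$ depending only on $\Lambda$. Polynomially growing $\phi$ are allowed if $u,v$ and their derivatives decay exponentially as $x_1\to+\infty$, in the $L^2$ sense.
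\end{lemma}

\begin{proof}
Write $z_1=\p_1z$ and $g=g(u)$. By (H1) the first component of $a\nabla z$ is $z_1$, so
\[
\frac d{dt}\int\phi e=\int(\phi W-\phi'z_1)(\p_1W+Q)+\int\phi g\,\p_tv .
\]
The terms containing $\p_1W$ are the following three:
\begin{align*}
\int\phi W\p_1W&=-\frac12\int\phi'\big((A_2z)^2+g^2\big)-\int\phi'g'(u)\,a\nabla u\cdot\nabla u\\
&\qquad+\int\phi'''G(u)+\int\phi'gA_2v,\\
-\int\phi'z_1\p_1A_2z&=-\int\phi'\big(a\nabla z_1\cdot\nabla z_1+(\p_1a)\nabla z\cdot\nabla z_1\big)+\frac12\int\phi'''z_1^2,\\
-\int\phi'z_1\p_1g&=-\int\phi'g'(u)(\p_1u)^2-\int g\,\p_1(\phi'\p_1v).
\end{align*}
We discard the terms with $g'\ge0$. It remains to recover $\nabla^2z$ from $A_2z$ and $\nabla z_1$. At fixed $x_1$, summing over indices in $\{2,3\}$, two integrations by parts give
\[
\int(a_{ij}\p_{ij}z)^2dx'=\int a_{ij}a_{kl}\,\p_{ik}z\,\p_{jl}z\,dx'+O\Big(\int|\nabla a||\nabla z||\nabla^2z|\,dx'\Big).
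\]
By (H1) and (H2) it follows that
\[
\int|\nabla^2z|^2dx'\le C\int\big((A_2z)^2+|\nabla z_1|^2+|\nabla a|^2|\nabla z|^2\big)dx'.
\]
Young's inequality now gives \eqref{RE}.
\end{proof}

\subsection{The regions of small flux}
In this subsection we prove Theorem \ref{T1}. Replace $u$ by $r^{2/(p-1)}u(t_*-r^3+r^3t,y)$, where $y=(\sigma,0,0)+rx$, and rescale $f$ accordingly. Then $u$ solves the equation on $I\times\Pi_{-4B}$, where $I=[0,1]$, the function $f$ is admissible at scale $1$, and
\begin{equation}\label{small}
\int_I\int_{\Pi_{-4B}}\big(|\nabla^2u|^2+f(u)^2\big)\le\e .
\end{equation}
We must show that $|u|\le1$ on $[\frac12,1]\times\Pi_0$.

We still write $a$ for the rescaled matrix $a(y)$. Put $\kappa(x_1)=r\la y_1\ra^{-3}$ and $b(x)=r\la y\ra^{-2}$; if $a=\Id$, put $\kappa=b=0$. By (H3),
\begin{equation}\label{coef}
\begin{gathered}
|\nabla a|+|\nabla^2a|\le C\kappa,\qquad|\nabla a|\le Cb,\qquad|\nabla^3a|\le C\kappa^{1/2}b,\\
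\kappa\le r_0,\qquad\int_\R\kappa\le2,\qquad\|b\|_{L^3}\le C.
\end{gathered}
\end{equation}
For a large constant $K$ let
\[
\omega(s)=\exp\Big(K\int_s^\infty\kappa\Big)\in[1,e^{2K}].
\]
The parameters will be fixed in the order $B,K,r_0,\eta,\e$, where $\eta>0$ is small. We take $r_0$ so small that $4Br_0\le1$ and that $\kappa,b,\omega$ change by a factor at most $2$ over distances up to $10B$. We also take $\e^{1/(2p)}\le\eta$. In this subsection \emph{constants $C$ depend only on $p$ and the original matrix $a$, while constants $C_*$ may also depend on $B$ and $K$.}

Choose $\chi\in C_c^\infty((-2,2);[0,1])$ equal to $1$ on $[-1,1]$, and split
\[
f=f_0+g,\qquad f_0(\zeta)=\int_0^\zeta\chi f',\qquad G(\zeta)=\int_0^\zeta g .
\]
Then $g$ is nondecreasing and vanishes on $[-1,1]$. Moreover
\begin{equation}\label{split}
\begin{gathered}
|\zeta|\le|f(\zeta)|^{1/p}+|f(\zeta)|,\qquad |f_0'(\zeta)|\le C\min(|\zeta|,1)^{p-1},\\
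|g|\le\min(|f|,f^2),\qquad G(\zeta)\le|g(\zeta)|(|\zeta|-1)_+\le f(\zeta)^2 .
\end{gathered}
\end{equation}
Finally, set
\[
v_k=S_ku,\qquad z_k=u-v_k,\qquad w=A_2u+f(u),\qquad d(s)=\int_I\int_{\Pi_{s-1,s+1}}\big(f(u)^2+w^2\big).
\]
By \eqref{small}, \eqref{coef} and the Sobolev inequality for $\nabla u$,
\begin{equation}\label{wsmall}
\|\nabla u\|_{L^2(I;L^6(\Pi_{-4B}))}+\|w\|_{L^2(I\times\Pi_{-4B})}\le C\e^{1/2}.
\end{equation}

The first lemma uses only \eqref{small}.

\begin{lemma}\label{L2}
Let $\Pi=\Pi_{1-4B}$.
\begin{enumerate}
\item[(a)] On $I\times\Pi$ we have $|v_i|+|\nabla v_i|\le Ch_i^{-4}d(x_1)^{1/(2p)}$ for all $i\ge0$. In particular $|v_0|+|\nabla v_0|\le C\e^{1/(2p)}$.
\item[(b)] $\|\nabla f_0(u)\|_{L^2(I\times\Pi)}+\sup_{s>1-4B}\|\nabla f_0(u)\|_{L^2(I\times\{x_1=s\})}\le C\e^{1/2}$.
\item[(c)] There is $t_0\in[0,\frac12]$ such that $|u(t_0)|\le\frac12$ on $\Pi$ and $\int_\Pi|\nabla z_k(t_0)|^2\le C\e h_k^2$ for all $k\ge0$.
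\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use $\sup_I|\varphi|\le\int_I(|\varphi|+|\p_t\varphi|)\,dt$ and $\p_tv_i=\p_1S_iw$. Then apply the first inequality in \eqref{split}, and \eqref{bern} with $q=2p$ and $q=2$. Note that $d\le C\e\le1$.

(b) Let $N(t,x)$ be the integral of $|f(u(t))|$ over the unit ball centered at $x$. The quantity $|v_0|+|\nabla v_0|$ is at most $1$ by (a), and at most $C(N^{1/p}+N)$ by \eqref{split}. So its $p$-th power is at most $CN$. Since $|f_0'(u)|\le C\min(1,|z_0|+|v_0|^{p-1})$, we get
\[
|\nabla f_0(u)|\le C(|\nabla z_0|+|z_0|+N).
\]
By \eqref{tay}, $\|z_0\|_{L^2(I;H^2(\Pi))}\le C\e^{1/2}$. Now use \eqref{trace} for $z_0$ and $\nabla z_0$, and the Cauchy--Schwarz inequality for $N$.

(c) Choose $t_0\in[0,\frac12]$ with $\int_{\Pi_{-4B}}|\nabla^2u(t_0)|^2\le2\e$. The bound on $\nabla z_k$ is \eqref{tay}. The bound on $u=v_0+z_0$ follows from (a) and \eqref{trace}.
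\end{proof}

We now set up the bootstrap. Put
\[
\ell_k=Bh_k,\qquad\theta_k=\eta^2h_k(k+1)^{-6},\qquad\Theta_k(s)=\omega(s)\theta_k .
\]
For $\tau\in[t_0,1]$ and $J=[t_0,\tau]$ define
\[
\E_k(s)=\sup_{t\in J}\int_{\Pi_s}|\nabla z_k|^2+\frac1{\ell_k}\int_J\int_{\Pi_{s,s+\ell_k}}\big(|\nabla^2z_k|^2+g(u)^2\big).
\]
The bootstrap hypothesis is
\begin{equation}\label{BS}
\E_k(s)\le\Theta_k(s)\qquad\text{for all }k\ge0\text{ and all }s\ge-2\ell_k .
\end{equation}
The errors at level $k$ live in the larger half-space $\Omega_k=\Pi_{-7\ell_k/2}$. They will be measured by
\[
D_k=|\nabla^2z_k|+h_k^{-1}|\nabla z_k|+h_k^{-2}|z_k|+h_k|\nabla^3v_k|+|g(u)| .
\]
By \eqref{tay}, $D_k\le C\A_k|\nabla^2u|+|f(u)|$. Hence
\begin{equation}\label{Dglob}
\|D_k\|_{L^2(I\times\Omega_k)}\le C\e^{1/2}.
\end{equation}

\begin{lemma}\label{L3}
Assume \eqref{BS}. If $\eta$ is small in terms of $B$ and $K$, then
\begin{equation}\label{interior}
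|u|\le\tfrac12\quad\text{and}\quad|u-v_i|\le C_*\eta(i+1)^{-2}\quad(i\ge0)\qquad\text{on }J\times\overline{\Pi_0}.
\end{equation}
Moreover, for $k\ge1$, $h=h_k$ and $\ell=\ell_k$,
\begin{gather}
|v_{k-1}|+\sum_{j\le2}h^j|\nabla^jv_k|+h^3|\p_1S_k(A_2u+f_0(u))|\le C_*\eta\quad\text{on }J\times\Omega_k,\label{point}\\
\int_J\int_{\Pi_{s,s+\ell}}D_k^2\le CB\ell\,\Theta_k(s)\quad\text{for }s\ge-7\ell/2,\label{slab}\\
G(u)\le h^2D_k^2\ \text{ on }J\times\Omega_k,\qquad\|g(u)\|_{L^1(J\times\Omega_k)}\le C_*h^3\theta_k,\label{g1}\\
\|\p_1S_kg(u)\|_{L^2(J\times\Pi_{-3\ell})}\le C_*\eta^3h^{-1/2}\theta_k^{1/2}.\label{g2}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Pointwise bounds.} For $i\ge1$ we have
\begin{equation}\label{tele}
v_i-v_{i-1}=S_iz_{i-1}-S_{i-1}z_i .
\end{equation}
Let $\Gamma_i=\{x_1\ge-2\ell_i+2h_i\}$. These half-spaces decrease with $i$ and contain $\overline{\Pi_0}$. On $\Gamma_i$, the right side of \eqref{tele} involves $z_{i-1}$ and $z_i$ only where \eqref{BS} applies. By \eqref{bern} with $q=6$ and \eqref{sob},
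\[
|v_i-v_{i-1}|\le C_*h_i^{-1/2}\theta_i^{1/2}=C_*\eta(i+1)^{-3}\quad\text{on }J\times\Gamma_i .
\]
Summing and using Lemma \ref{L2}(a), we get \eqref{interior}, and also $|v_i|\le C_*\eta$ on $J\times\Gamma_i$.

Since $B\ge20$, the $h$-neighborhood of $\Omega_k$ lies in $\Gamma_{k-1}$. Write $u=v_{k-1}+z_{k-1}$ and use the $L^6$ bound for $z_{k-1}$ again. We find that the mean of $|u|$ over any ball of radius $h$ centered in $\Omega_k$ is at most $C_*\eta$. Moving all derivatives onto the kernel of $S_k$ and using $|f_0(u)|\le C|u|$, we obtain \eqref{point}.

\emph{Proof of \eqref{slab}.} Apply $\nabla^3$ to \eqref{tele}, with two derivatives on $z_{i-1}$ and $z_i$. Then use \eqref{slice} and \eqref{BS}. For a plane $\{x_1=s\}\subset\Gamma_{k-1}$ this gives
\[
\|\nabla^3v_{k-1}\|_{L^2(J\times\{x_1=s\})}\le C\e^{1/2}+C\sum_{i=1}^{k-1}h_i^{-3/2}\big(\ell_i\Theta_i(s)\big)^{1/2}\le CB^{1/2}h^{-1}\Theta_k(s)^{1/2}.
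\]
The last step uses $\sum_{i\le k}2^{i/2}(i+1)^{-3}\le C2^{k/2}(k+1)^{-3}$ and $\e^{1/2}\le\eta$. Next, inserting $u=z_{k-1}+v_{k-1}$ in $z_k=(1-S_k)u$ and $v_k=S_ku$, we get from \eqref{tay}
\[
D_k\le C\A_k\big(|\nabla^2z_{k-1}|+h|\nabla^3v_{k-1}|\big)+|g(u)| .
\]
Now \eqref{slab} follows from the bound on $\nabla^3v_{k-1}$ and from \eqref{BS} at level $k-1$.

\emph{Large values of $u$.} By \eqref{interior}, $g(u)=0$ on $\Pi_0$. Take $\eta$ so small that \eqref{point} gives $|v_{i-1}|,|v_i|\le\frac12$ on $\Omega_i$ for every $i\geq1$. At points of $\Omega_i$ where $|u|>1$ we then have $|z_{i-1}|,|z_i|\ge\frac12$ and $|u|-1\le|z_i|$. Hence, on $\Omega_i$,
\[
G(u)\le|g(u)||z_i|\le h_i^2D_i^2,\qquad|g(u)|\le2|g(u)||z_i|\le2h_i^2D_i^2 .
\]
The set $\Omega_i\setminus\Omega_{i+1}$ is covered by two slabs of width $\ell_i$. So \eqref{slab} gives
\[
\|g(u)\|_{L^1(J\times\Omega_k)}\le C_*\sum_{i\ge k}h_i^3\theta_i\le C_*h^3\theta_k ,
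\]
which proves \eqref{g1}.

At each time, the set $\{x\in\Omega_k:|u|>1\}$ has measure at most $64\|z_{k-1}\|^6_{L^6(\Omega_k)}\le C_*\eta^6h^3$. By Young's convolution inequality and the Cauchy--Schwarz inequality,
\[
\|\p_1S_kg(u)\|_{L^2(\Pi_{-3\ell})}\le Ch^{-5/2}\|g(u)\|_{L^1(\Omega_k)}\le C_*\eta^3h^{-1}\|g(u)\|_{L^2(\Omega_k)}.
\]
Four applications of \eqref{slab} give $\|g(u)\|^2_{L^2(J\times\Omega_k)}\le C_*h\theta_k$. This proves \eqref{g2}.
\end{proof}

\begin{lemma}\label{L4}
The parameters can be chosen so that \eqref{BS} implies $\E_k(s)\le\frac12\Theta_k(s)$ for all $k\ge0$ and $s\ge-2\ell_k$.
\end{lemma}

\begin{proof}
Fix $k$ and $s\ge-2\ell_k$, and write $h,\ell,\theta,D$ for $h_k,\ell_k,\theta_k,D_k$. Fix a smooth nondecreasing function $\Phi$, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[2,\infty)$, with $\Phi'>0$ on $[0,1]$. We apply Lemma \ref{L1} with $v=v_k$, the function $g$ above, and $\phi=\Phi((x_1-s)/\ell)$. The equation gives $Q=Q_1+Q_2+Q_3$, where
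\[
Q_1=(1-S_k)\p_1f_0(u),\qquad Q_2=-\p_1S_kg(u),\qquad Q_3=\p_1[A_2,S_k]u .
\]
Also $|\phi W-\phi'\p_1z_k|\le CD$. Integrate \eqref{RE} from $t_0$ and use Lemma \ref{L2}(c), which gives $G(u(t_0))=0$. We obtain
\begin{equation}\label{master}
\E_k(s)\le C\big(\e h^2+\mathcal I_0+\mathcal I_1+\mathcal I_2+\mathcal I_3+\mathcal I_4\big),
\end{equation}
where
\begin{gather*}
\mathcal I_0=\int_J\!\int\big(|\phi'''|e+\phi'|\nabla a|^2|\nabla z_k|^2\big),\qquad
\mathcal I_j=\int_J\!\int_{\Pi_{s-\ell}}D|Q_j|\quad(j=1,2,3),\\
\mathcal I_4=\int_J\!\int|g(u)|\,\big|\phi\,\p_tv_k+\phi'A_2v_k-\p_1(\phi'\p_1v_k)\big| .
\end{gather*}

By the Leibniz rule, $Q_3$ is a sum of terms $[\nabla^ma,S_k]\nabla^{3-m}u$ with $m=0,1,2$. For $m=0$ we write $u=z_k+v_k$, and use the second bound in \eqref{comm} for $z_k$ and the first for $v_k$. For $m=1,2$ we use the first. With \eqref{coef} this gives
\begin{equation}\label{Q3}
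|Q_3|\le C\kappa\A_kD+Ch\kappa^{1/2}Z,\qquad Z=\A_k|\nabla^2u|+b\A_k|\nabla u| .
\end{equation}
By \eqref{wsmall}, $\|Z\|_{L^2(J\times\Omega_k)}\le C\e^{1/2}$.

\emph{The case $k=0$.} On $J\times\Pi_{-3B}$, the functions $D$, $Q_1$, $Q_2$, $Q_3$, $\p_tv_0$ and $\nabla^2v_0$ have $L^2$ norm at most $C\e^{1/2}$. This follows from \eqref{Dglob}, Lemma \ref{L2}(b), \eqref{Q3} and \eqref{wsmall}. Also $|\nabla v_0|\le1$, and $|g(u)|+G(u)\le2f(u)^2$ by \eqref{split}. Hence $\E_0(s)\le C\e$. From now on $k\ge1$.

\emph{The term $\mathcal I_0$.} By \eqref{g1}, $e\le Ch^2D^2$. The derivatives of $\phi$ are supported in three slabs of width $\ell$. So \eqref{slab} and $r_0\le B^{-1}$ give
\[
\mathcal I_0\le C(\ell^{-3}+\ell^{-1}r_0^2)\,h^2B\ell\,\Theta_k(s)\le CB^{-1}\Theta_k(s).
\]

\emph{The terms $\mathcal I_2$ and $\mathcal I_4$.} By \eqref{slab},
\begin{equation}\label{edge}
\|D\|_{L^2(J\times\Pi_{-3\ell,h})}\le C_*(h\theta)^{1/2}.
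\end{equation}
Since $Q_2=0$ on $\Pi_h$, \eqref{g2} and \eqref{edge} give $\mathcal I_2\le C_*\eta^3\theta$. Next, $\p_tv_k=\p_1S_k(A_2u+f_0(u))-Q_2$. Thus, by \eqref{point} and \eqref{g1},
\[
\mathcal I_4\le C_*\eta h^{-3}\|g(u)\|_{L^1(J\times\Omega_k)}+\mathcal I_2\le C_*\eta\theta .
\]

\emph{The term $\mathcal I_3$.} Use \eqref{Q3}, and sum \eqref{slab} over consecutive slabs. Since $\omega'=-K\kappa\omega$, we get
\[
\mathcal I_3\le C\int_J\!\int_{\Pi_{s-\ell-h}}\kappa D^2+C\e h^2\le CB\theta\int_{s-2\ell}^\infty\kappa\omega+C\e h^2\le CBK^{-1}\Theta_k(s)+C\e h^2 .
\]

\emph{The term $\mathcal I_1$.} By Lemma \ref{L2}(b), $\|Q_1\|_{L^2(J\times\Pi_{-3\ell,h})}\le C(\ell\e)^{1/2}$. By \eqref{edge} and $\theta\le h$, the region $\Pi_{-3\ell,h}$ contributes at most $C_*\e^{1/2}h^{3/2}$.

On $\Pi_0$ we have $|u|\le\frac12$. Since $p\ge5$, it follows that $|\nabla^2f_0(u)|\le C|u|^3Y$ there, where $Y=|\nabla^2u|+|\nabla u|^2$. By \eqref{sob}, $\|Y\|_{L^2(J\times\Pi_0)}\le C\e^{1/2}$. By \eqref{tay},
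\[
|Q_1|\le Ch\,\A_k(|u|^3Y)\quad\text{on }\Pi_h .
\]
Let $i=\lfloor k/(20p)\rfloor$. Call a unit slab $\Pi_{j,j+1}$, with $j\ge0$ an integer, \emph{heavy} if $|v_i|>h_i$ somewhere in $I\times\Pi_{j,j+1}$, and \emph{light} otherwise. By Lemma \ref{L2}(a), for a heavy slab we have $d(s')\ge ch_i^{10p}$ for some $s'\in(j,j+1)$. By \eqref{small} and \eqref{wsmall}, the number of heavy slabs is therefore at most $C\e h_i^{-10p}\le h^{-1/2}$.

By \eqref{slab}, the integral of $D^2$ over $J$ times the $h$-neighborhood of one unit slab is at most $C_*\theta$. So the part of $|u|^3Y$ supported in heavy slabs contributes at most
\[
C_*h\,(h^{-1/2}\theta)^{1/2}\e^{1/2}\le C_*\e^{1/2}h^{5/4}.
\]
On light slabs, \eqref{interior} gives $|u|\le h_i+C_*\eta(i+1)^{-2}\le C_*(k+1)^{-2}$. By \eqref{Dglob}, they contribute at most $C_*\e h(k+1)^{-6}$. Altogether $\mathcal I_1\le C_*\e^{1/2}\eta^{-2}\theta$.

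\emph{Conclusion.} Inserting these bounds in \eqref{master}, we have for all $k\ge0$
\[
\E_k(s)\le\big(CB^{-1}+CBK^{-1}+C_*\eta+C_*\e^{1/2}\eta^{-2}\big)\Theta_k(s).
\]
Choose $B$, then $K$ and $r_0$, then $\eta$, and finally $\e$, so that each of the four terms is at most $\frac18$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{L2}(c), \eqref{BS} holds for $\tau=t_0$ if $\e$ is small. Let $\tau^*$ be the supremum of the $\tau\le1$ for which it holds. By continuity it holds for $\tau^*$, and by Lemma \ref{L4} it holds there with the factor $\frac12$.

Suppose $\tau^*<1$. By \eqref{interior} and the uniform continuity of $u$, there is $\delta>0$ such that $|u|<1$ on $[t_0,\tau^*+\delta]\times\Pi_{-\delta}$. For large $k$, the term $g(u)^2$ in $\E_k(s)$ thus vanishes up to time $\tau^*+\delta$. The other terms are $O(h_k^2)$, because $u$ is regular. So \eqref{BS} holds up to time $\tau^*+\delta$ for all but finitely many $k$. For each remaining $k$, the quantity $\E_k(s)$ is continuous in $\tau$, uniformly in $s$, and $\Theta_k(s)\ge\theta_k>0$. Hence \eqref{BS} extends beyond $\tau^*$, a contradiction.

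Therefore $\tau^*=1$, and \eqref{interior} is the claim.
\end{proof}

\subsection{Construction of approximate solutions}\label{sec.approx}
We return to the original variables, and let $u_0$ be as in Theorem \ref{T2}. By cutoff and mollification, choose $u_{0,n}\in C_c^\infty(\R^3)$ converging to $u_0$ in $H^1\cap L^{p+1}$, with $\sup_n\mathfrak m_q(u_{0,n})<\infty$ whenever $\mathfrak m_q(u_0)<\infty$. Let $f_n=f^{\lambda_n}$ and $F_n=F^{\lambda_n}$, where $\lambda_n=n+\|u_{0,n}\|_{L^\infty}$. Let $V_n(x_1)\in[0,1]$ be smooth, equal to $0$ for $x_1\le-n-1$ and to $1$ for $x_1\ge-n$. Consider
\begin{equation}\label{Pn}
\p_tu_n=\p_1\big(A_2u_n+V_nf_n(u_n)\big),\qquad u_n(0)=u_{0,n}.
\end{equation}
Let $X^m$ be the space with norm $\|u\|_{X^m}^2=\int(1+e^{x_1})|u|_m^2$.

\begin{lemma}\label{L5}
Problem \eqref{Pn} has a solution belonging to $C^1([0,\infty);X^m)$ for all $m$.
\end{lemma}

\begin{proof}
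Constants may depend on $n$ in this proof. Add the term $-\nu\Delta^2u$, with $0<\nu\le1$, to the right side. The semigroup $e^{-\nu t\Delta^2}$ maps $X^{m-3}$ to $X^m$ with norm $O(t^{-3/4})$ as $t\to0$. So for each $m\ge3$ the contraction principle gives a unique local solution $u$, which continues as long as its $X^m$ norm stays bounded.

Apply Lemma \ref{A1} with $\Gamma=V_nf_n(u)$ and
\[
\phi=(1+e^{x_1})\exp\Big(K_m\int_{-\infty}^{x_1}\la s\ra^{-3}ds\Big).
\]
This weight is comparable to $1+e^{x_1}$. It satisfies $\phi'\ge e^{x_1}$ and $|\phi^{(j)}|\le C\phi$ for $j\le3$, and $\phi^2/\phi'\le C\phi$ on the support of $V_n$. The viscous term adds at most $C\nu\|u\|_{X^m}^2$ to the estimate. Indeed, $\int\phi U\Delta^2U\ge-C\int\phi U^2$ by integration by parts. Thus, uniformly in $\nu$,
\[
\frac d{dt}\int\phi|u|_m^2+c\int e^{x_1}|u|_{m+1}^2\le C\big(\|u\|_{X^m}^2+\|V_nf_n(u)\|_{X^m}^2\big).
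\]
We estimate the last norm by \eqref{moser} and use Gronwall's lemma on a bounded time interval. The case $m=1$ bounds $u$ in $L^2_tH^2(\Pi_{-n-1})$, hence in $L^2_tL^\infty(\Pi_{-n-1})$. The case $m=2$ then bounds $u$ in $L^\infty_tX^2$, hence in $L^\infty$. Finally all $m\geq3$ follow. So $u$ is global, with bounds independent of $\nu$. A limit point as $\nu\to0$ is the required solution.
\end{proof}

\begin{lemma}\label{L6}
Let $T\ge1$.
\begin{enumerate}
\item[(a)] $\int(\frac12a\nabla u_n\cdot\nabla u_n+V_nF_n(u_n))\le E(u_{0,n})$ for all $t$. The sequence $u_n$ is bounded in $L^\infty(0,T;H^1)$, and $\p_tu_n$ is bounded in $L^\infty(0,T;H^{-3})$.
\item[(b)] There is $C_0=C_0(p,a,u_0)$ such that, for all real $R\ge1$ and $n>2R$,
\[
\int_0^T\int_{\Pi_{-R}}\big(|\nabla^2u_n|^2+f_n(u_n)^2\big)\le C_0\big(R+TR^{-2}+T\|\nabla a\|_{L^\infty}^2\big).
\]
\item[(c)] If all moments of $u_0$ are finite, then $\sup_{n>|\sigma|}\sup_{t\le T}\int_{\Pi_\sigma}\la x_1\ra^qu_n^2<\infty$ for all $\sigma$ and $q$.
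\end{enumerate}
\end{lemma}

\begin{proof}
(a) The integral in the statement is conserved, because its derivative is $\int w_n\p_1w_n=0$, where $w_n=A_2u_n+V_nf_n(u_n)$. By \eqref{fF}, $V_nf_n(u_n)$ is bounded in $L^1+L^2$. Hence $\p_tu_n$ is bounded in $H^{-3}$, and $S_0u_n$ is bounded in $L^2$ on $[0,T]$. Also $\|(1-S_0)u_n\|_{L^2}\le C\|\nabla u_n\|_{L^2}$.

(b) Apply Lemma \ref{L1} with $v=0$ and $g=f_n$, so that $Q=0$ on $\Pi_{-n}$. Take $\phi=R\Psi(x_1/R)$, where $\Psi$ is smooth and convex, $\Psi=0$ on $(-\infty,-2]$ and $\Psi'=1$ on $[-1,\infty)$. Then $\phi\le(x_1)_++2R$, $\phi'\le1$ and $|\phi'''|\le CR^{-2}$. Integrate in time and use (a).

(c) Do the same with $\phi=(x_1-\sigma)_+^{q+2}$, $q\ge2$. Since $\phi'+|\phi'''|\le C(1+\phi)$, Gronwall's lemma bounds $\int\phi|\nabla u_n|^2$. Hardy's inequality in $x_1$ then bounds $\int(x_1-\sigma)_+^qu_n^2$. Combine this with (a).
\end{proof}

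\section{The nonlinear smoothing effect}\label{sec.smooth}

By Lemma \ref{L6}(a) and the Arzel\`a--Ascoli theorem, a subsequence of $u_n$ converges to some $u$ in $C([0,T];L^2_{\rm loc})$ for all $T$, and almost everywhere. Then $V_nf_n(u_n)\to u^p$ almost everywhere. By Lemma \ref{L6}(b), this convergence also holds weakly in $L^2_{\rm loc}$. Lower semicontinuity and Fatou's lemma give $E(u(t))\le E(u_0)$ for every $t$. Thus $u$ is a global weak solution of \eqref{P}.

We first show that boundedness and decay imply smoothness, by the weighted induction of \cite{K,CKS}.

\begin{proposition}\label{P1}
Assume that all moments of $u_0$ are finite, and that $|u_n|\le M$ on $\mathcal O=(t_1,t_2)\times\Pi_\sigma$ for all large $n$. Then $u\in C^\infty(\mathcal O)$.
\end{proposition}

\begin{proof}
For large $n$ we have $V_nf_n(u_n)=u_n^p$ on $\mathcal O$. We claim that, for every $m$,
\[
\limsup_n\int_{t_1'}^{t_2}\int_{\Pi_{\sigma'}}\la x_1\ra^q|u_n|_m^2<\infty\qquad\text{for all }t_1'>t_1,\ \sigma'>\sigma,\ q\ge0 .
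\]
For $m=0$ this is Lemma \ref{L6}(c). Assume it for $m$. By \eqref{moser}, the same bounds hold for $u_n^p$.

Apply Lemma \ref{A1} with $\Gamma=u_n^p$ and $\phi=\psi(t)(x_1-\sigma')_+^q$, where $\psi\geq0$ is a smooth cutoff vanishing for $t\le t_1'$. The condition $\phi'\ge K_m\la x_1\ra^{-3}\phi$ holds when $q$ is large. All the weights on the right side of \eqref{lin} grow polynomially and are supported in $\{t\ge t_1',\,x_1\ge\sigma'\}$. Since $t_1'$ and $\sigma'$ are arbitrary, the claim follows for $m+1$.

The same estimate bounds $u_n$ in $L^\infty_tH^m_x$ on compact subsets of $\mathcal O$, for every $m$. These bounds pass to $u$, and the equation gives its time derivatives.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For integers $R\ge1$ consider the measures
\[
\mu_{n,R}=\Big(\int_{\Pi_{-R-1}}\big(|\nabla^2u_n|^2+f_n(u_n)^2\big)dx\Big)dt\quad\text{on }[0,\infty).
\]
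By Lemma \ref{L6}(b) and a diagonal argument, we may assume that for each $R$ they converge weakly to a Radon measure $\mu_R$, with $\mu_R([0,T+1])\le C(R+T)$. Define
\[
\Sigma_R=\big\{t>0:\ \mu_R([t-r^3,t+r^3])\ge\e r^{3\beta}\ \text{ for all }0<r<\min(r_0,t^{1/3})\big\}.
\]
This set is closed in $(0,\infty)$, since the measure of a closed interval of fixed length is an upper semicontinuous function of its center.

To prove (i) we may assume $\tau<r_0^3$. Take a maximal family of points $t_j\in\Sigma_R\cap(\tau,T]$ whose mutual distances exceed $2\tau$. The intervals $[t_j-\tau,t_j+\tau]$ are disjoint, and each has $\mu_R$-measure at least $\e\tau^\beta$. So there are at most $C(R+T)\tau^{-\beta}$ of them. The intervals $[t_j-2\tau,t_j+2\tau]$, together with $(0,\tau]$, cover $\Sigma_R\cap(0,T]$. This proves (i).

Let $t\in(0,\infty)\setminus\Sigma_R$. There is $r<\min(r_0,t^{1/3})$ with $\mu_R([t-r^3,t+r^3])<\e r^{3\beta}$. Since the interval is compact, the same inequality holds for $\mu_{n,R}$ when $n$ is large. For large $n$, moreover, $f_n$ is admissible at scale $r$ and $V_n=1$ on $\Pi_{-R-1}$. Recall that $4Br_0\le1$. Theorem \ref{T1}, with $t_*=t+r^3/4$ and $\sigma=-R$, gives
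\[
|u_n|\le r^{-2/(p-1)}\quad\text{on }[t-r^3/4,\,t+r^3/4]\times\Pi_{-R}.
\]
This implies (ii) and, by Proposition \ref{P1}, the first assertion of (iii). The exceptional set in the second assertion is $\bigcup_R\Sigma_R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $R=c_1T^\beta$, where $c_1=\e/(2C_0)$. Since $p\ge7$ we have $\beta>\frac13$. Hence for large $T$ we have $R\ge8BT^{1/3}$, and in particular $TR^{-2}\le R$. As $\nabla a=0$, Lemma \ref{L6}(b) gives, for large $n$,
\[
\int_0^T\int_{\Pi_{-R}}\big(|\nabla^2u_n|^2+f_n(u_n)^2\big)\le2C_0R=\e T^\beta .
\]
Theorem \ref{T1}, with $r=T^{1/3}$, $t_*=T$ and $\sigma=-R/2$, shows that $|u_n|\le T^{-2/(3(p-1))}$ on $[T/2,T]\times\Pi_{-R/2}$. Given a large $t$, take $T=3t/2$. This proves the bound with $c=c_1/2$, and smoothness follows from Proposition \ref{P1}.
\end{proof}

\section{Future perspectives}\label{sec.fut}
The main open question is whether $u$ can become singular when $p\ge7$. The exponent $\beta$ is the one that scaling attaches to the flux estimate, and we do not claim that it is optimal. It would also be useful to extend Theorem \ref{T2} to every weak solution satisfying a local energy inequality; our continuity argument uses the regularity of the approximations. Finally, the proof of Theorem \ref{T1} relies on $H^2\subset L^\infty$, so higher dimensions require a further idea.

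\section*{AI declaration}
This paper, including its proofs, was written by an AI model.

\appendix
\section{Auxiliary results}

The first result is Kato's weighted estimate \cite{K}, combined with Doi's condition on the weight \cite{D}.

\begin{lemma}\label{A1}
For each $m\ge0$ there is $K_m>0$ with the following property. Let $\phi(t,x_1)\ge0$ satisfy $\phi'\ge K_m\la x_1\ra^{-3}\phi$. Let $u$ be a smooth solution of $\p_tu=\p_1(A_2u+\Gamma)$ on the support of $\phi$, decaying enough to justify integration by parts. Then
\begin{equation}\label{lin}
\frac d{dt}\int\phi|u|_m^2+c\int\phi'|u|_{m+1}^2\le C\int\big(|\p_t\phi|+\phi'+|\phi'''|\big)|u|_m^2+C\int\Big(\phi'+\frac{\phi^2}{\phi'}\Big)|\Gamma|_m^2 ,
\end{equation}
where $\phi^2/\phi'$ is read as $0$ wherever $\phi=0$.
\end{lemma}

\begin{proof}
For $|\alpha|\le m$, the function $U=\p^\alpha u$ solves $\p_tU=\p_1(A_2U+\Gamma_\alpha)$, where $\Gamma_\alpha=\p^\alpha\Gamma+[\p^\alpha,A_2]u$. By (H3), $|\Gamma_\alpha|\le|\Gamma|_m+C\la x_1\ra^{-3}|u|_{m+1}$. Integration by parts and (H1) give
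\begin{multline*}
\frac d{dt}\int\phi U^2+\int\phi'\big(a\nabla U\cdot\nabla U+2(\p_1U)^2\big)\\
=\int(\p_t\phi+\phi''')U^2+\int\phi\,(\p_1a)\nabla U\cdot\nabla U-2\int(\phi\,\p_1U+\phi'U)\Gamma_\alpha .
\end{multline*}
Sum over $\alpha$. The terms bounded by $C\int\la x_1\ra^{-3}\phi|u|_{m+1}^2$ are absorbed if $K_m$ is large. The others are handled by Young's inequality.
\end{proof}

The second result adapts Struwe's argument \cite{St}.

\begin{proposition}\label{WS}
Let $u$ be a global weak solution of \eqref{P}, and let $v\in C^1([0,T];H^5(\R^3))$ solve \eqref{P} with the same datum. Then $u=v$ on $[0,T]$.
\end{proposition}

\begin{proof}
Let $z=u-v$ and $w=A_2v+v^p$. By the uniform convexity of $\zeta^{p+1}$,
\[
\mathcal R:=E(u)-E(v)-\int wz\ge c\big(\|\nabla z\|_{L^2}^2+\|z\|_{L^{p+1}}^{p+1}\big).
\]
Since $w\in C^1([0,T];H^3)$, we may test the equation for $z$ with $w$. Using $\p_1w=\p_tv$, we find
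\[
\frac d{dt}\int wz=-\int\p_tv\,\big(u^p-v^p-pv^{p-1}z\big).
\]
The expression in parentheses is bounded by $C(|v|^{p-2}z^2+|z|^3+|z|^{p+1})$. The functions $v$ and $\p_tv$ are bounded in $L^2\cap L^\infty$, and $z$ is bounded in $L^6$. So the integral is at most $C\mathcal R$ in absolute value, by the H\"older and Sobolev inequalities. As $E(u(t))\le E(u_0)=E(v(t))$, we get $\mathcal R(t)\le C\int_0^t\mathcal R$. Hence $\mathcal R=0$.
\end{proof}

\end{document}
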